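# ON A SHORT PROOF OF THE SMALLEST ONE-SIDED CONFIDENCE INTERVAL THEOREM FOR THE DIFFERENCE OF TWO PROPORTIONS

Claude

*Autonomous unpublished manuscript*

Among the one-sided $1-\alpha$ confidence intervals for a difference of two proportions that respect a given ordering of the sample space, there is a smallest one, and it is given by an explicit formula. The usual proofs establish its coverage and its optimality by separate arguments. We obtain both at once from an identity for the confidence coefficient of an arbitrary ordered interval. The identity follows by interchanging infima. The same proof applies to countable sample spaces and, more generally, to any ordering by a real statistic, with arbitrary nuisance parameters.

**1. Introduction.** Consider independent observations $X\sim Bin(n,p_1)$ and $Y\sim Bin(m,p_0)$, and write $Z=(X,Y)$ and $\Delta=p_1-p_0$. The confidence coefficient of an interval $[L(Z),1]$ for $\Delta$ is

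$$
\gamma(L)=\inf_{p_1,p_0\in[0,1]}P(L(Z)\le\Delta), \tag{1}
$$

and the interval has level $1-\alpha$ if $\gamma(L)\ge 1-\alpha$. Subject to this requirement, one wants $L$ to be as large as possible at every sample point. W. Wang (2010, Theorem 1) showed that this can be achieved at all points simultaneously once the order of the values of $L$ is prescribed, and he gave the optimal limit explicitly.

Lloyd and Kabaila (2010) pointed out that the construction goes back to Buehler (1957), with justifications by Jobe and David (1992) and Lloyd and Kabaila (2003). Recent treatments include Phan and Learned-Miller (2026) and Bissias and Learned-Miller (2026). The shortest proof known to us is the classical one as presented by Li (2026, Theorem 1). It has four steps:

(a) the tail probability of the ordering statistic, evaluated at the data, is shown to be a valid $p$-value;

(b) the noncoverage event of the proposed limit is shown to lie inside the event that this $p$-value is at most $\alpha$;

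(c) the proposed limit is shown to respect the ordering;

(d) a competitor that is larger at some point is shown to violate the level.

We keep the one-line step (c) and replace (a), (b) and (d) by a single computation of $\gamma(L)$, which holds for every ordered $L$ and does not involve $\alpha$. No $p$-value or auxiliary rejection region is introduced, and competitors need no argument of their own.

The computation gives a necessary and sufficient condition for an ordered interval to have level $1-\alpha$. The condition itself is not new. Phan and Learned-Miller (2026, Corollary 2.1) state a version of it as a consequence of their coverage and optimality theorems. Here it is proved directly, and coverage and optimality are read off from it.

Section 2 contains the theorem, its proof and an example. Section 3 treats general sample spaces, and Section 4 closes with a comparison to earlier arguments. Throughout, $0\le\alpha<1$, and a minimum or infimum of an empty family of probabilities equals $1$.

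**2. The smallest interval under an ordered partition.** The sample space is $S=\{0,\ldots,n\}\times\{0,\ldots,m\}$. The letter $\Delta$ always ranges over $[-1,1]$, the nuisance parameter ranges over

$$
D(\Delta)=\{p_0\in[0,1]:p_0+\Delta\in[0,1]\},
$$

and $P$ denotes probability at $(\Delta,p_0)$. Fix an ordered partition $\{C_j\}_{j=1}^{k_0}$ of $S$, and put $S_j=C_1\cup\cdots\cup C_j$.

DEFINITION 1. A limit $L:S\to[-1,1]$ is *ordered* if it takes a single value $L(C_j)$ on each $C_j$ and $L(C_1)\ge\cdots\ge L(C_{k_0})$. The class $\mathcal B$ consists of the intervals $[L(Z),1]$ with $L$ ordered and $\gamma(L)\ge1-\alpha$.

Nothing is lost by excluding values below $-1$, since raising them to $-1$ preserves both the ordering and the coverage.

THEOREM 1 [W. Wang (2010)]. *For $1\le j\le k_0$, put*

$$
f_j(\Delta)=\min_{p_0\in D(\Delta)}P(S_j^c), \tag{2}
$$

$$
G_j=\{t\in[-1,1]: f_j(\Delta)\ge1-\alpha\ \text{ for all }\Delta<t\}, \tag{3}
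$$

*and let $L_S(z)=\sup G_j$ for $z\in C_j$. Then:*

(i) *$[L_S(Z),1]$ belongs to $\mathcal B$;*

(ii) *it is the smallest member of $\mathcal B$, that is, $L\le L_S$ on $S$ whenever $[L(Z),1]\in\mathcal B$.*

REMARK 1. The set $G_j$ always contains $-1$. The separate clause for an empty set in the original statement is therefore not needed.

PROOF OF THEOREM 1. Let $L$ be any ordered limit. The event $\{L(Z)>\Delta\}$ is the largest of the sets $S_j$ with $\Delta<L(C_j)$, or is empty if there is no such $j$. Hence

$$
P(L(Z)\le\Delta)=\min_{j:\ \Delta<L(C_j)}P(S_j^c). \tag{4}
$$

Taking the infimum over $(\Delta,p_0)$ and interchanging it with the minimum over $j$ gives

$$
\gamma(L)=\min_j\ \inf_{\Delta<L(C_j)}f_j(\Delta). \tag{5}
$$

So, by the definition of $G_j$,

$$
[L(Z),1]\in\mathcal B\quad\Longleftrightarrow\quad L(C_j)\in G_j\ \text{ for every }j. \tag{6}
$$

Each $G_j$ contains its supremum, because any $\Delta$ below $\sup G_j$ is below some member of $G_j$. Also $G_1\supseteq G_2\supseteq\cdots$, because $f_1\ge f_2\ge\cdots$. Thus $L_S(C_j)=\max G_j$ defines an ordered limit, and it is the largest one satisfying the right side of (6). This proves (i) and (ii). □

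REMARK 2. Every limit is ordered with respect to the partition of $S$ into its own level sets, listed by decreasing value. Formula (5) therefore gives the exact confidence coefficient of any interval $[L(Z),1]$.

EXAMPLE 1. Take $n=4$, $m=1$ and any partition with $C_1=\{(4,0)\}$. Then $P(S_1)=p_1^4(1+\Delta-p_1)$, which for fixed $\Delta$ is largest at $p_1=\min\{1,4(1+\Delta)/5\}$. Hence

$$
f_1(\Delta)=
\begin{cases}
1-\frac{256}{3125}(1+\Delta)^5, & \text{if } -1\le\Delta\le 1/4,\\
1-\Delta, & \text{if } 1/4\le\Delta\le1.
\end{cases}
$$

For $\alpha=0.05$ we obtain $L_S(4,0)=5^{4/5}/4-1\approx-0.09403$. Rounded down to a grid of step $0.001$, this is the value $-0.095$ reported by W. Wang (2010). By (5), any ordered limit with $L(4,0)=1$ has confidence coefficient $0$. This applies to the nominal 95% Wald limit, truncated at $-1$ and ordered by its own values.

**3. A generalization.** The binomial form of the probabilities played no part in the proof. Let $Z$ now take values in an arbitrary measurable space. Fix $-\infty\le A\le B\le+\infty$ such that $I=[A,B]\cap\mathbb R$ is nonempty, where $[A,B]$ is closed in the extended real line. Let the law of $Z$ be indexed by $(\theta,\eta)$, with $\theta\in I$ and $\eta$ in an arbitrary set $D(\theta)$.

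Let $T$ be a real statistic with range $J$. For $j\in J$, put $C_j=\{T=j\}$ and $S_j=\{T\le j\}$. A limit $L$ with values in $[A,B]$ is *ordered* if it is a nonincreasing function of $T$. Its confidence coefficient is $\gamma(L)=\inf_{\theta,\eta}P(L(Z)\le\theta)$.

THEOREM 2. *For $j\in J$, put*

$$
f_j(\theta)=\inf_{\eta\in D(\theta)}P(S_j^c),
$$

$$
G_j=\{t\in[A,B]: f_j(\theta)\ge1-\alpha\ \text{ for all }\theta\in I\text{ with }\theta<t\},
$$

*and let $L_G(z)=\sup G_j$ for $z\in C_j$. Then $L_G$ is the pointwise largest ordered limit with confidence coefficient at least $1-\alpha$.*

PROOF. Let $L$ be ordered, fix $(\theta,\eta)$, and let $K=\{j\in J:\theta<L(C_j)\}$. Then $\{L(Z)>\theta\}=\bigcup_{j\in K}S_j$. If $K$ is nonempty, the union may be taken along a nondecreasing sequence in $K$: a constant sequence if $K$ has a maximum, and one increasing to $\sup K$ otherwise. So the event is measurable, and continuity of probability gives

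$$
P(L(Z)\le\theta)=\inf_{j\in K}P(S_j^c).
$$

This also holds when $K$ is empty. Interchanging infima yields

$$
\gamma(L)=\inf_{j\in J}\ \inf_{\theta\in I:\ \theta<L(C_j)}f_j(\theta).
$$

Hence $\gamma(L)\ge1-\alpha$ if and only if $L(C_j)\in G_j$ for every $j$. Each $G_j$ contains $A$. As in Section 2, it contains its supremum and shrinks as $j$ increases. So $L_G(C_j)=\max G_j$ is ordered and is the largest limit meeting this condition. □

REMARK 3. When the sample space is countable and $T(z)$ is the index of the cell containing $z$, Theorem 2 gives Theorem 4 of W. Wang (2010), whose proof is omitted there. The limit in that theorem is $\sup(G_j\cap\mathbb R)$, or $A$ if this set is empty. It agrees with ours, because $G_j=[A,L_G(C_j)]$ misses $\mathbb R$ only when $A=L_G(C_j)=-\infty$.

One may also write

$$
L_G(C_j)=\inf\{\theta\in I: P(S_j)>\alpha\text{ for some }\eta\in D(\theta)\},
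$$

with value $B$ if the set is empty, since $G_j$ consists of the lower bounds of this set in $[A,B]$. After reversing the sign of $T$, this is the Buehler limit in the form treated by Li (2026). The shorter proof thus covers the full generality of that theorem.

**4. Discussion.** Theorems 1 and 2 are known and their classical proof is already short, so what this note offers is an economy of argument. Its one observation is that the noncoverage event of every ordered limit is a union of the nested sets $S_j$, so that its probability can be written down exactly. The two inequalities that make up (4) are present in earlier work. In W. Wang (2010), one is applied to $L_S$ to obtain coverage, and the other to a hypothetical competitor to obtain a contradiction. The idea of computing a confidence coefficient from the endpoints of the interval appears, for a single proportion, in H. Wang (2007).

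Using the equality for all ordered limits at once separates the level requirement into one constraint per cell, namely $L(C_j)\in G_j$. The smallest interval is then found by taking the largest permitted value in each cell.

## REFERENCES

BISSIAS, G. and LEARNED-MILLER, E. (2026). On the order-conditional optimality of Gaffke's bound. arXiv:2607.22971.

BUEHLER, R. J. (1957). Confidence intervals for the product of two binomial parameters. *J. Amer. Statist. Assoc.* **52** 482–493.

JOBE, J. M. and DAVID, H. T. (1992). Buehler confidence bounds for a reliability-maintainability measure. *Technometrics* **34** 214–222.

LI, Z. (2026). Certified computation of Buehler confidence limits for system reliability. arXiv:2611.00711.

LLOYD, C. J. and KABAILA, P. (2003). On the optimality and limitations of Buehler bounds. *Aust. N. Z. J. Stat.* **45** 167–174.

LLOYD, C. J. and KABAILA, P. (2010). Letter to the editor: Some comments on "On construction of the smallest one-sided confidence interval for the difference of two proportions." *Ann. Statist.* **38** 3840–3841.

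PHAN, M. and LEARNED-MILLER, E. (2026). Towards automated confidence bound provers and searchers. arXiv:2607.10379.

WANG, H. (2007). Exact confidence coefficients of confidence intervals for a binomial proportion. *Statist. Sinica* **17** 361–368.

WANG, W. (2010). On construction of the smallest one-sided confidence interval for the difference of two proportions. *Ann. Statist.* **38** 1227–1243.
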